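\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\BB}{{\mathbb B}}

\begin{document}
\title{Rigidity of noncommutative varieties in the row ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary proof of a theorem of Belinschi and Shamovich: if two subvarieties of the noncommutative row ball have completely isometrically isomorphic algebras of bounded functions, then an automorphism of the ball carries one onto the other. We read the automorphism off the unitary matrix that relates two Kraus decompositions of one completely positive map. The proof uses no iteration, fixed point theory, or hyperbolic geometry.
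\end{abstract}

\maketitle

\section{Introduction}

This note concerns the classification of algebras of bounded noncommutative (nc) functions on subvarieties of the row ball $\fB_d$. These algebras are quotients of the free semigroup algebra studied by Popescu and by Davidson and Pitts. For background on nc functions, see \cite{KVV, SSS}.

In the commutative setting, Davidson, Ramsey, and Shalit \cite{DRS} showed that the multiplier algebra of a subvariety of the ball determines the subvariety up to an automorphism of the ball. Salomon, Shalit, and Shamovich \cite{SSS} proved the nc analog for homogeneous varieties, and Shamovich \cite{Sha} proved it for varieties with a scalar point. The general case is due to Belinschi and Shamovich \cite[Theorem A]{BS}. We prove it in the following form. As in \cite{BS}, the dimensions are finite.

\begin{thmA}[Theorem \ref{thm:main}]
Let $\fV \subset \fB_d$ and $\fW \subset \fB_e$ be nc analytic varieties. Put $k = \max\{d,e\}$ and regard both as subsets of $\fB_k$ by appending zero coordinates. If $\alpha \colon H^\infty(\fW) \to H^\infty(\fV)$ is a completely isometric isomorphism, then there is an automorphism $F$ of $\fB_k$ such that $F(\fV) = \fW$ and $\alpha(\psi) = \psi \circ F|_{\fV}$ for all $\psi \in H^\infty(\fW)$.
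\end{thmA}

The proof in \cite{BS} starts from nc maps $f$ and $g$ between the balls that are mutually inverse on the varieties \cite[Theorem 6.12]{SSS}. An nc version of Vigu\'e's retraction theorem produces a scalar fixed point of $g \circ f$. The fixed point set is then determined by the main theorem of \cite{Sha}, whose proof uses complex geodesics, Perron--Frobenius theory, and a codimension count. A reduction by matrix spans completes the argument.

We replace everything after the first step by linear algebra at a single point $X$ of $\fV$. Write $D_X(P) = P - \sum_j X_j P X_j^*$ and $Y = f(X)$. Because $f$ and $g$ respect similarities, both $D_Y \circ D_X^{-1}$ and its inverse are completely positive. This forces $D_Y(P) = S D_X(P) S^*$ for some matrix $S$. It follows that the rows $(S,Y)$ and $(I,SX)$ differ by a scalar unitary matrix, and this relation says that $Y$ is the image of $X$ under an automorphism of the ball. By compactness, one unitary serves all points.

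Several of the ingredients are known. Complete positivity of $D_Y \circ D_X^{-1}$ is the necessity half of the nc Pick theorem \cite{BMV, MS}, and testing an nc function on similar points is a standard device there (see also \cite{AM}). The identity $D_Y = S D_X(\cdot) S^*$ is an nc counterpart of the fact that isometric isomorphisms of complete Pick algebras rescale the kernels \cite[Proposition 4.1]{Hartz}. The passage to a unitary is the usual lurking isometry argument; Kraus decompositions are used for matrix-point interpolation in \cite{HMVW}. For single matrices and Lyapunov operators, a result in the spirit of Lemma \ref{lem:point} is due to Loewy \cite{Loewy}. Our contribution is to combine these ideas into a direct proof of Theorem A.

Section \ref{sec:prelim} fixes notation and describes the automorphisms. Section \ref{sec:rigid} contains the argument sketched above. In Section \ref{sec:iso} we deduce Theorem A, proving the part of \cite[Theorem 6.12]{SSS} that we need. The only results quoted in the proof are Choi's description of completely positive maps and the Fock space model of $H^\infty(\fB_k)$.

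\section{Noncommutative functions and automorphisms} \label{sec:prelim}

Let $\M_k = \bigsqcup_{n \geq 1} M_n^k$. We view $X = (X_1,\ldots,X_k) \in M_n^k$ as a block row, so that $XX^* = \sum_j X_j X_j^*$, and we write $AXB = (AX_1B,\ldots,AX_kB)$ for $A, B \in M_n$. A matrix of scalars is identified with its tensor product with $I = I_n$. Thus, a scalar matrix can multiply a block row on the right. The row ball is $\fB_k = \{X \in \M_k \mid \|X\| < 1\}$.

An \emph{nc set} $\fV \subset \fB_k$ is a subset closed under direct sums, and $\fV(n) = \fV \cap M_n^k$. We say that $\fV$ is \emph{closed under similarities} if $X \in \fV$ and $S^{-1}XS \in \fB_k$ imply $S^{-1}XS \in \fV$. An \emph{nc map} $f \colon \fV \to \M_\ell$ preserves the size of matrices and satisfies
\[
f(X \oplus X') = f(X) \oplus f(X'), \qquad f(S^{-1}XS) = S^{-1}f(X)S
\]
whenever the arguments lie in $\fV$. For $\ell = 1$ we speak of nc functions. An \emph{automorphism} of $\fB_k$ is an nc self-map with an nc inverse.

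Let $U = \left(\begin{smallmatrix} a & b \\ c & R \end{smallmatrix}\right)$ be a unitary matrix on $\C \oplus \C^k$, and let $X \in \fB_k$. The equation
\begin{equation} \label{eq:graph}
(S, Y) = (I, SX)\, U
\end{equation}
reads $S = aI + SXc$ and $Y = b + SXR$. Since $\|Xc\| < 1$, it has the unique solution
\[
S = a(I - Xc)^{-1}, \qquad Y = F_U(X) := b + a(I - Xc)^{-1} X R.
\]
The formula shows that $F_U$ is an nc map and that $F_U(X)$ is continuous in $U$. The maps in the next lemma are the familiar automorphisms of the row ball \cite{Popescu}.

\begin{lem} \label{lem:aut}
If $a = 0$, then $F_U$ is a constant of norm one. Otherwise, $F_U$ is an automorphism of $\fB_k$.
\end{lem}
\begin{proof}
If $a = 0$, then $F_U = b$ and $\|b\| = 1$. If $a \neq 0$, then $S$ is invertible. Multiplying each side of \eqref{eq:graph} by its adjoint gives $I - YY^* = S(I - XX^*)S^* > 0$, so $Y \in \fB_k$. Moreover, \eqref{eq:graph} can be rewritten as $(S^{-1}, X) = (I, S^{-1}Y)\,U^*$, so $X = F_{U^*}(Y)$. Exchanging $U$ and $U^*$ shows that $F_{U^*}$ is a two-sided inverse of $F_U$.
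\end{proof}

\section{Noncommutative biholomorphisms} \label{sec:rigid}

We use two standard facts about linear maps on $M_n$ \cite{Choi}.
\begin{itemize}
\item[(K1)] Every completely positive map has the form $P \mapsto \sum_{i=1}^N A_i P A_i^*$.
\item[(K2)] If $\sum_{i=1}^N A_i P A_i^* = \sum_{i=1}^N B_i P B_i^*$ for all $P$, then $(B_1,\ldots,B_N) = (A_1,\ldots,A_N)\,U$ for some $N \times N$ scalar unitary $U$.
\end{itemize}
No linear independence is needed in (K2). Indeed, taking $P$ to be the matrix units shows that the $n^2$ vectors $((A_i)_{pq})_{i=1}^N \in \C^N$ have the same Gram matrix as the vectors $((B_i)_{pq})_{i=1}^N$.

For $X \in M_n^k$ define linear maps on $M_n$ by
\[
\Phi_X(P) = \sum_{j=1}^k X_j P X_j^*, \qquad D_X(P) = P - \Phi_X(P).
\]
If $X \in \fB_k$, then $\|\Phi_X\| \leq \|X\|^2 < 1$, so $D_X$ is invertible and $D_X^{-1} = \sum_{m \geq 0} \Phi_X^m$.

\begin{lem} \label{lem:cp}
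Let $\fV \subset \fB_k$ be an nc set closed under similarities, and let $f \colon \fV \to \M_k$ be an nc map with $\|f\| \leq 1$ on $\fV$. Then $D_{f(X)} \circ D_X^{-1}$ is completely positive for every $X \in \fV$.
\end{lem}
\begin{proof}
Let $Q > 0$ and put $P = D_X^{-1}(Q) \geq Q$. The point $Z = P^{-1/2} X P^{1/2}$ satisfies $I - ZZ^* = P^{-1/2} Q P^{-1/2} > 0$, so $Z \in \fV$. Since $f(Z) = P^{-1/2} f(X) P^{1/2}$,
\[
D_{f(X)}(P) = P^{1/2} \left(I - f(Z) f(Z)^*\right) P^{1/2} \geq 0.
\]
By continuity, $D_{f(X)} \circ D_X^{-1}$ is positive. Its $m$-th ampliation is the corresponding map for the point $X^{\oplus m} \in \fV$, and is therefore positive as well.
\end{proof}

\begin{lem} \label{lem:point}
Let $X, Y \in \fB_k(n)$. If $\Theta = D_Y \circ D_X^{-1}$ and $\Theta^{-1}$ are both completely positive, then $Y = F_U(X)$ for some unitary $U$.
\end{lem}
\begin{proof}
By (K1), write $\Theta(P) = \sum_i A_i P A_i^*$ and $\Theta^{-1}(P) = \sum_j B_j P B_j^*$. Then $P = \sum_{i,j} (B_jA_i) P (B_jA_i)^*$ for all $P$. Comparing with the row $(I,0,\ldots,0)$ by (K2), we see that each $B_jA_i$ is a scalar multiple of $I$. One of these products is nonzero, so some $B_j$ is invertible and every $A_i$ is a multiple of its inverse. Hence, $\Theta(P) = SPS^*$ for some $S \in M_n$.

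Now $D_Y(P) = S D_X(P) S^*$ for all $P$, that is,
\[
SPS^* + \sum_{j=1}^k Y_j P Y_j^* = P + \sum_{j=1}^k (SX_j) P (SX_j)^*.
\]
By (K2), $(S,Y) = (I,SX)\,U$ for some unitary $U$. This is \eqref{eq:graph}.
\end{proof}

\begin{thm} \label{thm:rigid}
Let $\fV, \fW \subset \fB_k$ be nonempty nc sets closed under similarities. If $f \colon \fV \to \fW$ and $g \colon \fW \to \fV$ are mutually inverse nc maps, then $f$ is the restriction of an automorphism of $\fB_k$.
\end{thm}
\begin{proof}
For $X \in \fV$, let $K_X$ be the compact set of unitaries $U$ such that $F_U(X) = f(X)$. Apply Lemma \ref{lem:cp} to $f$ at $X$ and to $g$ at $f(X)$. By Lemma \ref{lem:point}, $K_X$ is nonempty. Since $K_X \cap K_{X'} = K_{X \oplus X'}$, these sets have the finite intersection property, and so some $U$ lies in all of them. Thus, $f = F_U|_{\fV}$. As $f$ takes values in $\fB_k$, Lemma \ref{lem:aut} shows that $F_U$ is an automorphism.
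\end{proof}

\section{Application to the isomorphism problem} \label{sec:iso}

Let $H^\infty(\fB_k)$ be the algebra of bounded nc functions on $\fB_k$, with the supremum norms on matrices over it, and let $z = (z_1,\ldots,z_k)$ be the row of coordinate functions. We use its Fock space model \cite[Section 3]{SSS}. The Fock space is the Hilbert space of nc power series in which the monomials $z^w$ form an orthonormal basis. Every $\varphi \in H^\infty(\fB_k)$ is the pointwise sum of a power series, summed by degree. This identifies $H^\infty(\fB_k)$, completely isometrically, with the algebra of power series that act boundedly on the Fock space by left multiplication.

For $\fV \subset \fB_k$, let $\cI(\fV)$ be the ideal of functions in $H^\infty(\fB_k)$ that vanish on $\fV$. We call $\fV$ an \emph{nc analytic variety} if it is the common zero set of $\cI(\fV)$. A variety is clearly an nc set closed under similarities. As in \cite{BS}, $H^\infty(\fV)$ is the operator algebra $H^\infty(\fB_k)/\cI(\fV)$, whose elements we regard as nc functions on $\fV$. Evaluation at a point of $\fV$ is completely contractive. (The quotient norms equal the supremum norms on $\fV$ by \cite{SSS}, but we will not need this.)

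For $d \leq k$, a variety $\fV \subset \fB_d$ becomes a variety in $\fB_k$ if we add the equations $z_{d+1} = \cdots = z_k = 0$. This does not change $H^\infty(\fV)$, because the inclusion $H^\infty(\fB_d) \to H^\infty(\fB_k)$ and the restriction $H^\infty(\fB_k) \to H^\infty(\fB_d)$ are completely contractive and preserve values on $\fV$.

The next two lemmas are versions of the maximum principle \cite[Lemma 6.11]{SSS} and of a result of Davidson and Pitts \cite[Theorem 3.2]{DP}. We include short proofs.

\begin{lem} \label{lem:max}
Let $\fV$ and $f$ be as in Lemma \ref{lem:cp}. If $\|f(X_0)\| = 1$ for some $X_0 \in \fV$, then $f$ is a constant $\lambda \in \C^k$ of norm one.
\end{lem}
\begin{proof}
Choose a unit vector $u$ with $\|f(X_0)^* u\| = 1$ and put $\lambda_j = u^* f_j(X_0) u$, so that $\|\lambda\| \leq 1$. Given $X \in \fV$, set $Z = X_0 \oplus X$, $Y = f(Z)$, and $\xi = u \oplus 0$. By Lemma \ref{lem:cp} and (K1), there are matrices $A_i$ such that $D_Y(P) = \sum_i A_i D_Z(P) A_i^*$ for all $P$. Since $\xi^* D_Y(I) \xi = 0$ and $D_Z(I) > 0$, we have $A_i^* \xi = 0$ for all $i$. Hence, $D_Y(P)\xi = 0$ for all $P$. Taking $P = \eta \xi^*$ gives $\eta = \sum_j \overline{\lambda_j} Y_j \eta$ for every vector $\eta$. In other words, $Y\lambda^* = I$, and so
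\[
(Y - \lambda)(Y - \lambda)^* = YY^* - 2I + \|\lambda\|^2 I \leq 0.
\]
Thus, $f(X_0) \oplus f(X) = Y = \lambda$.
\end{proof}

\begin{lem} \label{lem:eval}
Let $\rho \colon H^\infty(\fB_k) \to M_n$ be a unital completely contractive homomorphism. If $Y = (\rho(z_1),\ldots,\rho(z_k))$ lies in $\fB_k$, then $\rho(\varphi) = \varphi(Y)$ for all $\varphi$.
\end{lem}
\begin{proof}
Write $\varphi = p_m + \sum_{|w| = m} z^w \varphi_w$, where $p_m$ consists of the terms of degree less than $m$. The monomials of degree $m$ act on the Fock space as isometries with orthogonal ranges. Hence, the $\varphi_w$ belong to $H^\infty(\fB_k)$ and form a column of norm $\|\varphi - p_m\|$. This norm is at most $(m+1)\|\varphi\|$, since the homogeneous parts of $\varphi$ are the Fourier coefficients of $t \mapsto \varphi(e^{it}z)$. The row $(Y^w)_{|w|=m}$ has norm at most $\|Y\|^m$. Therefore,
\[
\|\rho(\varphi) - p_m(Y)\| = \Big\| \sum_{|w|=m} Y^w \rho(\varphi_w) \Big\| \leq (m+1) \|Y\|^m \|\varphi\| \longrightarrow 0. \qedhere
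\]
\end{proof}

By the discussion above, Theorem A amounts to the following statement.

\begin{thm} \label{thm:main}
Let $\fV, \fW \subset \fB_k$ be nc analytic varieties and let $\alpha \colon H^\infty(\fW) \to H^\infty(\fV)$ be a completely isometric isomorphism. Then there is an automorphism $F$ of $\fB_k$ such that $F(\fV) = \fW$ and $\alpha(\psi) = \psi \circ F|_{\fV}$ for all $\psi \in H^\infty(\fW)$.
\end{thm}
\begin{proof}
If one variety is empty, then both algebras are zero and both varieties are empty. So assume that they are nonempty. Define an nc map on $\fV$ by
\[
f = \left(\alpha(z_1|_{\fW}), \ldots, \alpha(z_k|_{\fW})\right).
\]
For $X \in \fV$, the map $\rho_X(\varphi) = \alpha(\varphi|_{\fW})(X)$ is a unital completely contractive homomorphism on $H^\infty(\fB_k)$ that sends $z$ to $f(X)$. In particular, $\|f(X)\| \leq 1$. If $f$ were a constant of norm one, then $z|_{\fW}$ would be the same constant, since $\alpha$ is unital and injective. This is impossible, as $\fW \subset \fB_k$. Hence, $f(\fV) \subset \fB_k$ by Lemma \ref{lem:max}, and Lemma \ref{lem:eval} gives
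\[
\alpha(\varphi|_{\fW})(X) = \varphi(f(X)), \qquad \varphi \in H^\infty(\fB_k),\ X \in \fV.
\]
Taking $\varphi \in \cI(\fW)$ shows that $f(X) \in \fW$. Thus, $f$ maps $\fV$ into $\fW$, and $\alpha$ is composition with $f$. In the same way, $\alpha^{-1}$ is composition with an nc map $g \colon \fW \to \fV$. Applying $\alpha \circ \alpha^{-1}$ and $\alpha^{-1} \circ \alpha$ to the coordinate functions, we see that $f$ and $g$ are mutually inverse. By Theorem \ref{thm:rigid}, $f$ extends to an automorphism $F$ of $\fB_k$.
\end{proof}

We close with a remark that is independent of the above.

\begin{rem}
The Denjoy--Wolff theorems of \cite{BS} for the two quantizations of the Euclidean ball $\BB_k$ also have a short proof. Let $\Omega$ be $\fB_k$ or the maximal quantization, which consists of all $X$ with $u^*Xu \in \BB_k$ for every unit vector $u$. Let $h \colon \Omega \to \Omega$ be an nc map and put $b = h(0) \in \BB_k$. Being bounded, $h$ is holomorphic on each level \cite{KVV}. For $X \in \Omega$ and a unit vector $u$, the function $u^*h(tX)u = b + \sum_{m \geq 1} c_m t^m$ maps the disc into $\BB_k$, so $\sum_m \|c_m\|^2 \leq 1 - \|b\|^2$. Since the norm of a matrix is at most twice its numerical radius, the Cauchy--Schwarz inequality gives
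\[
\|h_j(rX) - b_j I\| \leq 2r \sqrt{\frac{1 - \|b\|^2}{1 - r^2}}, \qquad 0 < r < 1, \quad 1 \leq j \leq k.
\]
If an nc map $f \colon \Omega \to \Omega$ has no fixed point in $\BB_k$, then by Herv\'e's theorem \cite{Herve} the points $f^{\circ n}(0)$ converge to some $\zeta \in \partial \BB_k$. Taking $h = f^{\circ n}$ shows that $f^{\circ n} \to \zeta$ uniformly on $r\Omega$.
\end{rem}

\end{document}
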